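\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\triv}{\mathsf{triv}}
\newcommand{\sgn}{\mathsf{sgn}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\arraystretch}{1.5}

\begin{document}

\title[Cherednik algebras of rank two]{Representations of the rational Cherednik algebras of rank two in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the characters of all irreducible lowest weight modules over the rational Cherednik algebras of dihedral groups, in every characteristic and for all parameters, including $t=0$. We do the same for every finite subgroup of $GL_2$ which is reducible or has order invertible in the ground field. In the latter case the Jordan--H\"older multiplicities of standard modules are read off from a reduced word in a Weyl group, which is affine when the characteristic is positive or $t=0$.
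\end{abstract}

\maketitle

\section{Introduction}

The rational Cherednik algebra $H_{t,c}(W)$ of a finite linear group $W$ (\cite{EG}) can be defined over any field. It has standard modules $M(E)$ with irreducible quotients $L(E)$, and one would like to know the characters of the $L(E)$, or equivalently the Jordan--H\"older multiplicities of the $M(E)$. For dihedral groups, over $\mathbb C$ and with $t=1$, these were found by Chmutova \cite{Ch}. In the same setting they are known, for instance, for $G(m,1,n)$ \cite{RSVV} and for $G_{12}$ \cite{BP}.

In characteristic $p>0$ the results in rank two are partial. Devadas and Sam \cite{DS} treat the dihedral groups for $t=0$ and generic $c$, and $G(m,1,n)$ for generic $c$ and $p\nmid|W|$. Lian \cite{Li} studies some special values of $c$. Balagovi\'c and Barnes \cite{BB} consider all $p,t,c$ for the smallest dihedral group $S_3$. Even there, the character of $L(E)$ for two-dimensional $E$ is conjectural in one range of $c$, and depends on an assumption on $p$ in another. For $t=0$ over $\mathbb C$, the $L(E)$ are the simple modules of the restricted Cherednik algebra \cite{Go}. They are known for dihedral groups and, by computer, for a number of exceptional groups (see \cite{Th}), while $G_{16},\dots,G_{19},G_{21}$ were out of reach of the computations in \cite{BT}.

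In this paper we extend the character formulas of \cite{Ch} to all characteristics and all $t$, and from dihedral groups to a much larger class of subgroups of $GL_2$. The answer depends on whether $p$ divides $|W|$.

When $p\nmid|W|$, the group $W\subset GL_2$ may be arbitrary. The character of $L(E)$ obeys a two-term recursion (Theorem \ref{rec}), which we solve by means of a reduced word (Theorem \ref{word}). This gives the minimal free resolution of every $L(E)$ and all the multiplicities. For dihedral groups we turn the answer into tables (Theorems \ref{dtriv} and \ref{dtau}). These prove the Hilbert polynomial conjectured in \cite{BB} and remove the assumption made there.

When $p$ divides $|W|$, a dihedral group either lives in characteristic $2$ or is reducible. These cases are settled in Theorems \ref{two} and \ref{red}, and the latter covers all reducible groups. We do not solve the problem for irreducible non-dihedral groups of order divisible by $p$; for $GL_2(\mathbb F_p)$ and generic $c$ see \cite{BC2}.

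Some of our ingredients are borrowed. Lemma \ref{koszul} is a form of the formula for the square of the Dirac operator \cite{Ci}. The passage from one degree to the next is modelled on the reflection functors of Crawley-Boevey and Holland \cite{CBH}. A link between rank two reflection groups and ADE root systems was found by Etingof and Rains \cite{ER}, and our notation for reduced words is that of \cite{GLS}.

\section{Preliminaries}

\subsection{}
Let $\kk$ be an algebraically closed field of characteristic $p\geqslant0$, let $\h$ be a two-dimensional vector space, and let $W\subset GL(\h)$ be a finite group. An element $s\in W$ is a \emph{reflection} if $1-s$ has rank one; unipotent reflections are allowed. Let $S$ be the set of reflections. Fix $t\in\kk$ and a conjugation invariant function $c:S\to\kk$.

\begin{definition}
The \emph{rational Cherednik algebra} $H=H_{t,c}(W)$ is the quotient of $\kk W\ltimes T(\h\oplus\h^*)$ by the relations
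$$[x,x']=[y,y']=0,\qquad [y,x]=t(y,x)-\sum_{s\in S}c(s)\,(y,x-s(x))\,s,$$
for $x,x'\in\h^*$ and $y,y'\in\h$.
\end{definition}

It is graded by $\deg x=1$, $\deg y=-1$, $\deg W=0$. By the PBW theorem (\cite{EG,BC}), multiplication identifies both $\kk[\h]\ot\kk W\ot\kk[\h^*]$ and $\kk[\h^*]\ot\kk W\ot\kk[\h]$ with $H$. Throughout, $x_1,x_2$ and $y_1,y_2$ are dual bases of $\h^*$ and $\h$. If $\ell_s$ spans $(1-s)\h^*$, then for $f\in\kk[\h]$
\begin{equation}\label{dunkl}
[y,f]=t\,\partial_yf-\sum_{s\in S}c(s)(y,\ell_s)\frac{f-s(f)}{\ell_s}\,s .
\end{equation}

\subsection{}
A \emph{weight} of degree $n$ is a pair $\lambda=(E,n)$, where $E$ is an irreducible $\kk W$-module and $n\in\ZZ$.

\begin{definition}
The \emph{standard module} $M(\lambda)=\kk[\h]\ot E$ is induced from $E$, placed in degree $n$ and killed by $\h$. Its unique irreducible graded quotient is $L(\lambda)$. For $n=0$ we write $M(E)$ and $L(E)$.
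\end{definition}

A vector is \emph{singular} if $\h$ kills it. A nonzero graded quotient of $M(E)$ equals $L(E)$ exactly when it has no nonzero singular vectors of positive degree.

Put $P=1$ if $t=0$, put $P=p$ if $t\ne0$ and $p>0$, and put $P=\infty$ otherwise. Suppose $P<\infty$. Then $tn=0$ if and only if $P\mid n$. By \eqref{dunkl}, $f^P$ is central for every homogeneous $f\in\kk[\h]^W$ of positive degree. It therefore kills $L(E)$, and $L(E)$ is finite dimensional.

\subsection{}
Let $K(W)$ be the Grothendieck ring of $\kk W$-modules, and let $V$ and $\delta$ be the classes of $\h^*$ and $\Lambda^2\h^*$. The \emph{character} of a graded module is $\ch M=\sum_n[M_n]q^n$. Thus $\ch M(E,n)=Eq^n/(1-Vq+\delta q^2)$. We call
$$N(E)=(1-Vq+\delta q^2)\ch L(E)$$
the \emph{numerator} of $L(E)$. The numerators express irreducible characters through standard ones by a unitriangular matrix. The entries of the inverse matrix are the Jordan--H\"older multiplicities $[M(\lambda):L(\mu)]$.

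The central element $\zeta=\sum_{s\in S}c(s)s$ of $\kk W$ acts on an irreducible module $E$ by a scalar $\zeta_E$.

\begin{definition}
Weights $(E,n)$ and $(F,n')$ are \emph{linked} if $\zeta_E+tn=\zeta_F+tn'$.
\end{definition}

\begin{remark}\label{twist}
For a linear character $\eps$ of $W$, twisting the $W$-action by $\eps$ turns the $H_{t,\eps c}$-module $L(E)$ into the $H_{t,c}$-module $L(\eps\ot E)$. So among one-dimensional $E$ it is enough to consider $E=\triv$.
\end{remark}

\section{Results}

\subsection{Groups of order prime to $p$.}
In this subsection $|W|$ is invertible in $\kk$, and $W,t,c$ are otherwise arbitrary.

\begin{theorem}\label{rec}
Let $L=L(E)$, so that $L_{-1}=0$ and $L_0=E$. Let $n\geqslant1$. If $L_{n-1}=0$, then $L_n=0$. Otherwise, for every irreducible $F$,
$$[L_n:F]=\begin{cases}[\delta L_{n-2}:F]&\text{if }\ \zeta_F+tn=\zeta_E,\\ [VL_{n-1}-\delta L_{n-2}:F]&\text{if }\ \zeta_F+tn\ne\zeta_E.\end{cases}$$
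\end{theorem}

Let $\la\,,\ra$ be the form on $K(W)$ for which the irreducible modules are orthonormal. Let $Q$ be the lattice of sequences $\gamma=(\gamma_n)_{n\in\ZZ}$ in $K(W)$ satisfying $\gamma_n=V\gamma_{n-1}-\delta\gamma_{n-2}$. Such a sequence is determined by any two consecutive terms. Define a symmetric bilinear form on $Q$ by
\begin{equation}\label{form}
\tfrac12(\gamma,\gamma)=\la\gamma_{n-1},\gamma_{n-1}\ra+\la\gamma_n,\gamma_n\ra-\la V\gamma_{n-1},\gamma_n\ra .
\end{equation}
This does not depend on $n$ (Lemma \ref{lattice}). The \emph{root} $\beta_\lambda\in Q$ of a weight $\lambda=(F,n)$ is the sequence with terms $0$ and $F$ in positions $n-1$ and $n$. It has norm $2$.

Fix a linkage class and an integer $n_0$. List the weights of this class of degree at least $n_0$ as $\lambda_1,\lambda_2,\dots$, in any order of nondecreasing degree. Let $\beta_j$ be the root of $\lambda_j$, let $r_j$ be the reflection $\gamma\mapsto\gamma-(\gamma,\beta_j)\beta_j$, and put
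$$\alpha_j=r_1\cdots r_{j-1}\beta_j .$$
Let $i^+$ be the least $j>i$ with $\alpha_j=\alpha_i$, or $\infty$ if there is none. Let $\Pi$ be the set of distinct vectors among the $\alpha_j$.

\begin{theorem}\label{word}
\begin{enumerate}
\item[(i)] The Gram matrix of $\Pi$ is the Cartan matrix of a finite union of finite or affine Dynkin diagrams of type ADE, all affine if $P<\infty$. The sequence $\alpha_1,\alpha_2,\dots$ is a reduced word in its Weyl group.
\item[(ii)] The minimal free resolution of $L(\lambda_i)$ by graded $W$-equivariant $\kk[\h]$-modules is
$$0\to M(\lambda_{i^+})\to\bigoplus_{i<j<i^+}M(\lambda_j)^{\oplus-(\alpha_i,\alpha_j)}\to M(\lambda_i)\to L(\lambda_i)\to0,$$
with the left term omitted if $i^+=\infty$.
\item[(iii)] Let $s_j$ be the simple reflection in $\alpha_j$, acting on the free abelian group $\ZZ^\Pi$ with basis $\Pi$. For $j\geqslant i$, the multiplicity $[M(\lambda_i):L(\lambda_j)]$ is the coefficient of $\alpha_j$ in $s_js_{j-1}\cdots s_{i+1}(\alpha_i)$. The module $M(\lambda_i)$ has no other composition factors.
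\end{enumerate}
\end{theorem}

\begin{remark}
Let $W$ be generated by reflections, with degrees $d_1,d_2$, and let $P<\infty$. The baby Verma module (\cite{Go,BC}) has character $(1-q^{Pd_1})(1-q^{Pd_2})\ch M(E)$. Hence Theorem \ref{word} also gives the simple characters and graded decomposition matrices of the restricted Cherednik algebras, for all complex reflection groups of rank two and all $c$.
\end{remark}

\subsection{Dihedral groups with $p\nmid 2d$.}\label{dih}
Let $W$ be generated by two reflections of order $2$ whose product $\rho$ has order $d\geqslant3$. Then $\det\rho=1$. If $\rho$ is not semisimple, then $p$ is odd, $d\in\{p,2p\}$, and $W$ is reducible; this case belongs to \S\ref{redsec}. Otherwise $p\nmid d$, and $W=I_2(d)$ acts in the usual way: $\rho x_1=\omega x_1$ and $\rho x_2=\omega^{-1}x_2$ for a primitive $d$-th root of unity $\omega$, and a reflection $s$ exchanges $x_1$ and $x_2$. For $j\in\ZZ$, let $\tau_j=\tau_{-j}$ be induced from the character $\rho\mapsto\omega^j$. Then $V=\tau_1$ and $\delta=\sgn$.

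In this subsection $p\nmid2d$ and $P<\infty$. (The case $P=\infty$ is that of \cite{Ch}.) We may assume that $d=2m$ is even. Indeed, for odd $d$ we have $I_2(2d)=I_2(d)\times\{\pm1\}$. Extend $c$ by zero. Since $-1$ acts by a scalar on each graded piece of a standard module, the modules $L(E)$ for $I_2(d)$ are restrictions of those for $I_2(2d)$.

Let $c=k_1,k_2$ on the two classes of reflections. Let $\eps_i$ be the linear character equal to $1$ on the $i$-th class and to $-1$ on the other. The remaining irreducible modules are $\triv$, $\sgn$ and $\tau_l$ for $1\leqslant l<m$. We have $\tau_0=\triv+\sgn$, $\tau_m=\eps_1+\eps_2$, and
$$\zeta_\triv=-\zeta_\sgn=R:=m(k_1+k_2),\qquad \zeta_{\eps_1}=-\zeta_{\eps_2}=m(k_1-k_2),\qquad\zeta_{\tau_l}=0 .$$
With the convention $\min\emptyset=\infty$, put
\begin{gather*}
r=\min\{n\geqslant1: tn=R,\ m\nmid n\},\\
a_i=\min\{n\geqslant1: tn=2mk_i,\ n\equiv m\bmod 2m\}.
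\end{gather*}
Number the two classes so that $a_1\leqslant a_2$. If $a_1<r<\infty$, let $b$ be the least $n\geqslant a_1$ with $tn=R$.

\begin{theorem}\label{dtriv}
The module $L(\triv)$ is a complete intersection, given by the following table.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
\bf Parameters&\bf Numerator&\bf Dimension\\\hline
$r<a_1$&$1-\tau_rq^r+\sgn\,q^{2r}$&$r^2$\\\hline
$a_1<r<\infty$&$(1-\eps_2q^{a_1})(1-\eps_1q^{2b-a_1})$&$a_1(2b-a_1)$\\\hline
$a_1<r=\infty$&$(1-\eps_2q^{a_1})(1-q^{2P})$&$2Pa_1$\\\hline
$a_1=r=\infty$&$(1-q^{2P})(1-q^{dP})$&$2dP^2$\\\hline
\end{tabular}
\end{center}
\end{theorem}

Now fix $1\leqslant l<m$. For $a=\pm l$, let $n_a$ be the least $n\in\{1,\dots,P\}$ such that $\tau_{n-a}$ has a constituent $F$ with $\zeta_F+tn=0$. It can fail to exist only if $a\equiv P\bmod m$. If $n_a<P$, then $F$ is unique and one-dimensional. Put
$$X_a=\begin{cases}Fq^{n_a}+\sgn\,F\,q^{2P-n_a}&\text{if }n_a<P,\\ \tau_{P-a}\,q^P&\text{if }n_a=P.\end{cases}$$

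\begin{theorem}\label{dtau}
The module $L(\tau_l)$ is given by the following table, whose last row occurs only for $m=2$.
\begin{center}
\begin{tabular}{|l|l|l|}\hline
\bf Parameters&\bf Numerator&\bf Dimension\\\hline
$n_l$ and $n_{-l}$ exist&$\tau_l(1+q^{2P})-X_l-X_{-l}$&$\sum_{a=\pm l}n_a(2P-n_a)$\\\hline
only $n_a$ exists&$\tau_l(1+q^{4P})-(1+q^{2P})X_a$&$4P^2+2n_a(2P-n_a)$\\\hline
neither exists&$\tau_l(1-q^{2P})^2$&$8P^2$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\subsection{Dihedral groups with $p=2$.}
Here $d\geqslant3$ is odd and $c$ is a constant. The irreducible modules are $\triv$ and $\tau_l$ for $1\leqslant l\leqslant(d-1)/2$. In $K(W)$ we have $\delta=1$ and $\tau_0=2$.

\begin{theorem}\label{two}
If $c=0$, then $N(E)=E(1-\tau_Pq^P+q^{2P})$ for all $E$. Let $c\ne0$. Then $L(\triv)$ is one-dimensional if $c=t$, and $N(\triv)=(1-q^{2P})(1-q^{dP})$ otherwise. The graded pieces of $L(\tau_l)$ are as follows (congruences are modulo $d$).
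\begin{center}
\begin{tabular}{|l|l|}\hline
\bf Parameters&$L_0,\ L_1,\ L_2,\ \dots$\\\hline
$t=0$, $l\ne1$&$\tau_l$\\\hline
$t=0$, $l=1$&$\tau_1,\ 2,\ \tau_1$\\\hline
$t\ne0$, $(c,l)\ne(t,1)$, $l\not\equiv\pm2$&$\tau_l,\ \tau_{l-1}+\tau_{l+1},\ \tau_l$\\\hline
$t\ne0$, $(c,l)\ne(t,1)$, $l\equiv\pm2$&$\tau_2,\ \tau_1+\tau_3,\ \tau_2+2,\ 2\tau_1,\ \tau_2+2,\ \tau_1+\tau_3,\ \tau_2$\\\hline
$c=t$, $l=1$, $d\geqslant5$&$\tau_1,\ \tau_2+1,\ \tau_1$\\\hline
$c=t$, $l=1$, $d=3$&$\tau_1,\ \tau_1+1,\ \tau_1+2,\ 2\tau_1,\ \tau_1+2,\ \tau_1+1,\ \tau_1$\\\hline
\end{tabular}
\end{center}
\end{theorem}

For $d=3$ this was proved in \cite{BB}.

\subsection{Reducible groups of order divisible by $p$.}\label{redsec}
Such a group is a semidirect product $W=U\rtimes T$. In a suitable basis, $T$ acts on $x_1,x_2$ by characters $\chi_1,\chi_2$, and $U$ consists of the maps
$$u_a:\ x_1\mapsto x_1,\quad x_2\mapsto x_2+ax_1,$$
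where $a$ runs over a nonzero finite additive subgroup $A\subset\kk$. All irreducible $\kk W$-modules are one-dimensional. Put $\kappa=\sum_{a\ne0}c(u_a)a^P$.

\begin{theorem}\label{red}
For every $E$,
$$N(E)=\begin{cases}E\,(1-\chi_1^Pq^P)(1-\chi_2^Pq^P)&\text{if }\kappa=0,\\ E\,(1-\chi_1^Pq^P)(1-\chi_2^{pP}q^{pP})&\text{if }\kappa\ne0.\end{cases}$$
If $T$ is not scalar, for instance if $W$ is dihedral with $p$ odd and $d\in\{p,2p\}$, then $\kappa=0$ for all $c$.
\end{theorem}

\section{Examples}

Let $p=0$, $t=1$, let $d$ be odd, and let $r=dc$ be a positive integer congruent to $\pm l$ modulo $d$. The weights $(\triv,0)$, $(\tau_l,r)$, $(\sgn,2r)$ give a component of type $A_2$, with the word $1,2,1$. Theorem \ref{word} then returns the multiplicities found in \cite{Ch}.

Let $W=S_3=I_2(3)$, $p>3$, $t=1$ and $c\in\mathbb F_p$. By Remark \ref{twist} it suffices to consider $0\leqslant c<p/2$. Apply Theorem \ref{dtau} with $m=3$ and $(k_1,k_2)=(c,0)$. If $0<c<p/3$, the two numbers $n_{\pm1}$ are $p-3c$ and $p$, so
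$$N(\tau_1)=\tau_1-q^{p-3c}-\tau_1q^p-\sgn\,q^{p+3c}+\tau_1q^{2p}.$$
This case was treated in \cite{BB} under an assumption checked there for $p<2023$. If $p/3<c<p/2$, only one of $n_{\pm1}$ exists, and it equals $3c-p$. Hence
$$N(\tau_1)=\tau_1-\sgn\,q^{3c-p}-q^{3p-3c}-\sgn\,q^{p+3c}-q^{5p-3c}+\tau_1q^{4p}.$$
Taking dimensions gives the Hilbert polynomial conjectured in \cite{BB}.

Finally, let $W=I_2(8)$, $p=7$, $t=1$ and $k_1=1/2=4$, so that $a_1=4$. Theorem \ref{dtriv} gives the following dimensions.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
$k_2$&$0$&$1$&$2$&$3$&$4$&$5$&$6$&$\notin\mathbb F_7$\\\hline
$\dim L(\triv)$&$4$&$32$&$9$&$40$&$16$&$1$&$24$&$56$\\\hline
\end{tabular}
\end{center}

\section{Preparations for the proofs}

\subsection{The Koszul complex.}
Here $W$ and $p$ are arbitrary. Fix $E$; from now on ``linked'' means linked to $(E,0)$. Put
$$\mathbf e=x_1y_1+x_2y_2,\qquad \Omega_n=\zeta+tn-\zeta_E\in\kk W .$$
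The defining relations give $[\mathbf e-\zeta,x]=tx$ for $x\in\h^*$, and $\mathbf e-\zeta$ acts on $E\subset M(E)$ by $-\zeta_E$. Therefore
\begin{equation}\label{euler}
\mathbf e=\Omega_n\quad\text{on the degree $n$ part of any graded quotient of }M(E).
\end{equation}
In particular, if $F$ is a constituent of the space of singular vectors of degree $n$, then $(F,n)$ is linked.

Let $L=L(E)$, $A_n=\Lambda^2\h^*\ot L_{n-2}$ and $B_n=\h^*\ot L_{n-1}$. The Koszul complex
$$0\to A_n\xrightarrow{\phi}B_n\xrightarrow{\psi}L_n\to0,$$
with $\phi(x\wedge x'\ot v)=x\ot x'v-x'\ot xv$ and $\psi(x\ot v)=xv$, computes the degree $n$ part of $\Tor_\bullet^{\kk[\h]}(\kk,L)$. Define $W$-equivariant maps in the opposite direction by
$$\psi'(v)=\sum_ix_i\ot y_iv,\qquad\phi'(x\ot v)=\sum_ix\wedge x_i\ot y_iv .$$

\begin{lemma}\label{koszul}
Each of $\psi\psi'$, $\ \phi\phi'+\psi'\psi$ and $\phi'\phi$ equals the action of $\Omega_n$, where $W$ acts diagonally on tensor products.
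\end{lemma}

\begin{proof}
The first case is \eqref{euler}. Next,
\begin{align*}
(\phi\phi'+\psi'\psi)(x\ot v)&=x\ot\mathbf ev+\sum_ix_i\ot[y_i,x]v\\
&=x\ot(\mathbf e+t-\zeta)v+\sum_sc(s)\,s(x)\ot sv,
\end{align*}
and $\mathbf e+t-\zeta=tn-\zeta_E$ on $L_{n-1}$. Finally, $\phi'\phi$ is $1\ot(y_1x_1+y_2x_2)$. The trace of $1-s$ on $\h^*$ is $1-\delta(s)$, so
$$y_1x_1+y_2x_2=\mathbf e+2t-\zeta+\sum_sc(s)\delta(s)s .$$
Now use \eqref{euler} on $L_{n-2}$.
\end{proof}

For $X=A_n,B_n,L_n$ write $X=X^0\oplus X^\times$, where $\Omega_n$ is nilpotent on $X^0$ and invertible on $X^\times$. Thus $X^0$ collects the constituents $F$ for which $(F,n)$ is linked. All four maps respect these decompositions.

\begin{proposition}\label{step}
\begin{enumerate}
\item[(i)] The sequence $0\to A_n^\times\to B_n^\times\to L_n^\times\to0$ is exact.
\item[(ii)] Let $n\geqslant1$ and $L_{n-1}\ne0$. Then $\phi$ is injective, $\psi$ is surjective, and $L_n^0$ is isomorphic to the image of $\Omega_n-\phi\phi'$ on $B_n^0$. If $\Omega_n$ vanishes on $B_n^0$, then $L_n^0\simeq A_n^0$.
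\item[(iii)] If $L$ has a top degree $\nu$, then $(F,\nu+2)$ is linked for every constituent $F$ of $\delta L_\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{koszul}, $\Omega_n$ is null-homotopic on the Koszul complex. This gives (i), and (iii) is the case $n=\nu+2$.

In (ii), $\psi$ is surjective because $L_0$ generates $L$ over $\kk[\h]$, and $\psi'$ is injective because $L_n$ has no singular vectors. If $\phi$ were not injective, some nonzero $v\in L_{n-2}$ would be killed by $\h^*$. Then $L=Hv=\kk[\h^*]\,\kk W v$ would vanish in degree $n-1$, a contradiction. Similarly, $L=HL_{n-1}=\kk[\h^*]\bigoplus_{j\geqslant n-1}L_j$ shows that $L_{n-2}=\h L_{n-1}$, so $\phi'$ is surjective.

Consequently the images of $\psi'\psi$ and $\phi\phi'$ on $B_n^0$ are isomorphic to $L_n^0$ and $A_n^0$ respectively. But $\psi'\psi=\Omega_n-\phi\phi'$. If $\Omega_n=0$ on $B_n^0$, the two operators differ by a sign and have the same image.
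\end{proof}

\subsection{The lattice $Q$.}
Here $|W|$ is invertible in $\kk$.

\begin{lemma}\label{lattice}
The form \eqref{form} is independent of $n$ and positive semidefinite, and
\begin{equation}\label{pair}
(\gamma,\beta_{(F,n)})=[\gamma_n-\delta\gamma_{n-2}:F].
\end{equation}
Roots of distinct weights of equal degree are orthogonal, and $\beta_\lambda\ne\pm\beta_\mu$ for $\lambda\ne\mu$.
\end{lemma}

\begin{proof}
By the recurrence, the right side of \eqref{form} equals $\la\gamma_{n-1},\gamma_{n-1}\ra-\la\delta\gamma_{n-2},\gamma_n\ra$. Since $\h^*\simeq\Lambda^2\h^*\ot\h$, we have
$$\la V\gamma_{n-2},\gamma_{n-1}\ra=\la\delta\gamma_{n-2},V\gamma_{n-1}\ra=\la\delta\gamma_{n-2},\gamma_n\ra+\la\gamma_{n-2},\gamma_{n-2}\ra .$$
So \eqref{form} takes the same value for $n-1$ as for $n$. It is semidefinite because the values of the (Brauer) character of $V$ have modulus at most $2$.

Polarizing gives $(\gamma,\beta_{(F,n)})=[2\gamma_n-V\gamma_{n-1}:F]$. This is \eqref{pair}, and it implies the orthogonality. Finally, the $j$-th term of $\beta_{(F,n)}$ has dimension $(j-n+1)\dim F$, so $\pm\beta_{(F,n)}$ determines $n$, and then $F$.
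\end{proof}

\section{Proofs}

\subsection{Groups of order prime to $p$.}

\begin{proof}[Proof of Theorem \ref{rec}]
We have $L_n=\h^*L_{n-1}$, which gives the first statement. Since $\kk W$ is semisimple, $\Omega_n$ vanishes on $B_n^0$. The formula now follows from Proposition \ref{step}(i),(ii).
\end{proof}

Consider the following \emph{procedure}. Start with $\gamma=\beta_{(E,0)}$, and run through the linked weights $\mu$ of positive degree, in order of nondecreasing degree. At each $\mu$, record $m_\mu=(\gamma,\beta_\mu)$ and replace $\gamma$ by its reflection $\gamma-m_\mu\beta_\mu$. Stop at the first negative $m_\mu$.

\begin{proposition}\label{proc}
The procedure stops if and only if $L(E)$ is finite dimensional. At the stopping weight $\mu$ one has $\gamma=-\beta_\mu$ and $\Tor_2(\kk,L(E))=\mu$. If it does not stop, then $\Tor_2=0$. The space $\Tor_1(\kk,L(E))$ is the sum of the weights $\mu$ met before stopping, with multiplicities $m_\mu$.
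\end{proposition}

\begin{proof}
Let $\gamma^{(n)}\in Q$ have the terms $[L_{n-1}],[L_n]$ in positions $n-1,n$. Then $\gamma^{(0)}=\beta_{(E,0)}$. Let $n\geqslant1$ and $L_{n-1}\ne0$, and let $\mu=(F,n)$ be linked. By \eqref{pair} and Theorem \ref{rec},
$$(\gamma^{(n-1)},\beta_\mu)=[VL_{n-1}-2\delta L_{n-2}:F]=[B_n-A_n-L_n:F].$$
By Proposition \ref{step}, the Koszul complex in degree $n$ has homology only in the middle, and only of linked types. So this number is the multiplicity of $\mu$ in $\Tor_1$, and it is nonnegative.

Reflecting $\gamma^{(n-1)}$ in $\beta_\mu$ does not change position $n-1$. In position $n$ it changes the multiplicity of $F$ to $[\delta L_{n-2}:F]$. The roots of degree $n$ are orthogonal, so Theorem \ref{rec} shows that the procedure takes $\gamma^{(n-1)}$ to $\gamma^{(n)}$. This proves the proposition for infinite dimensional $L$.

Let $L$ have top degree $\nu$. The above applies for $n\leqslant\nu+1$. Reflections preserve the norm, so $2=(\gamma^{(\nu+1)},\gamma^{(\nu+1)})=2\la L_\nu,L_\nu\ra$, and $L_\nu$ is irreducible. Hence $\gamma^{(\nu+1)}=-\beta_\mu$ for $\mu=(\delta L_\nu,\nu+2)$. This weight is linked by Proposition \ref{step}(iii), and the other roots of its degree are orthogonal to $\beta_\mu$. So the procedure stops exactly at $\mu$. The only nonzero term of the Koszul complex in degrees $\geqslant\nu+2$ is $A_{\nu+2}=\delta L_\nu$, which completes the proof.
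\end{proof}

\begin{proof}[Proof of Theorem \ref{word}]
(ii) Run the procedure for $L(\lambda_i)$, with degrees shifted. The roots $\beta_j$ with $j>i$ and the same degree as $\beta_i$ are orthogonal to $\beta_i$, so we may include them. On reaching $\lambda_j$ we then have $\gamma=r_{j-1}\cdots r_{i+1}\beta_i$. The isometry $r_1\cdots r_{j-1}$ sends $\gamma$ to $-\alpha_i$ and $\beta_j$ to $\alpha_j$. Hence the recorded number is $m_{ij}=-(\alpha_i,\alpha_j)$, and $\gamma=-\beta_j$ means $\alpha_i=\alpha_j$. So the procedure stops at $j=i^+$, and (ii) follows from Proposition \ref{proc}.

(i) We have just seen that $(\alpha_i,\alpha_j)\leqslant0$ for $i<j<i^+$. Given any $i<j$ with $\alpha_i\ne\alpha_j$, replace $i$ by the last occurrence of $\alpha_i$ before $j$. This shows that distinct elements of $\Pi$ have nonpositive product. They are therefore distinct vectors of norm $2$ in the positive definite lattice $Q/\operatorname{rad}Q$, and $\Pi$ is finite. Its Gram matrix is a positive semidefinite symmetric generalized Cartan matrix. The components of such a matrix are of finite or affine ADE type (\cite[Ch.~4]{Ka}).

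On $Q$, the reflection in $\alpha_j$ is $r_1\cdots r_j\cdots r_1$. By induction, the product of the reflections in $\alpha_1,\dots,\alpha_{j-1}$ is $r_{j-1}\cdots r_1$. So the natural map $\ZZ^\Pi\to Q$ sends $s_1\cdots s_{j-1}\alpha_j$ to $\beta_j$. By Lemma \ref{lattice} these roots are distinct up to sign, which means that the word is reduced. If $P<\infty$, all $i^+$ are finite, so every letter occurs infinitely often. Then the Weyl group of each component is infinite.

(iii) Fix $j$. For $l\leqslant j$ put $w_l=s_j\cdots s_{l+1}$ and $\xi_l=w_l\alpha_l\in\ZZ^\Pi$. For $i<l\leqslant j$ we have $w_{l-1}\alpha_i=w_l\alpha_i+m_{il}\xi_l$, and for $l=i^+$ this equals $-\xi_{i^+}$. Telescoping gives
$$\xi_i-\sum_{i<l<i^+,\ l\leqslant j}m_{il}\,\xi_l=\begin{cases}-\xi_{i^+}&\text{if }i^+\leqslant j,\\ \alpha_i&\text{if }i^+>j.\end{cases}$$
Let $D_{lj}$ be the coefficient of $\alpha_j$ in $\xi_l$, and put $D_{lj}=0$ for $l>j$. If $i\leqslant j<i^+$, then $\alpha_i=\alpha_j$ only for $i=j$. Hence $D_{ij}-\sum_{i<l<i^+}m_{il}D_{lj}+D_{i^+j}$ is $1$ for $i=j$ and $0$ otherwise. By (ii), $(D_{ij})$ is the inverse of the matrix expressing the $\ch L(\lambda_i)$ through the $\ch M(\lambda_l)$.
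\end{proof}

\subsection{Dihedral groups with $p\nmid2d$.}
For $n\geqslant1$ we have $S^n\h^*=x_1x_2S^{n-2}\h^*\oplus\tau_n$. Also $(1-\sgn)\tau_j=0$ for all $j$. So by \eqref{pair}, for $n\geqslant0$,
$$(\beta_{(E,0)},\beta_{(F,n)})=\begin{cases}[\tau_nE:F]&n\text{ odd},\\ [(\tau_n+1-\sgn)E:F]&n\text{ even}.\end{cases}$$
Take orthonormal vectors $e_a$ $(a\in\ZZ/d)$ and $f_n,g_n$ $(n\in\ZZ/2)$. Using $\tau_n\tau_l=\tau_{n+l}+\tau_{n-l}$ and $\eps_i\tau_n=\tau_{n+m}$, we see that the following vectors have the same scalar products as the roots.
\begin{center}
\begin{tabular}{c|c|c|c|c}
$(\tau_j,n)$&$(\triv,n)$&$(\sgn,n)$&$(\eps_1,n)$&$(\eps_2,n)$\\\hline
$e_{n+j}+e_{n-j}$&$e_n+f_n$&$e_n-f_n$&$e_{n+m}+g_n$&$e_{n+m}-g_n$
\end{tabular}
\end{center}
The numbers $m_\mu$ depend only on scalar products, so we run the procedure with these vectors and call them roots too. Note that $P$ is prime to $2m$ and that $m\geqslant2$. The dimensions in the tables follow from the numerators by letting $q\to1$.

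\begin{proof}[Proof of Theorem \ref{dtriv}]
Put $f=f_0$ and $g=g_m$. We start from $\gamma=e_0+f$. Each root either lies in the span of $f$, $g$ and the $e_a$ with even $a$, or is orthogonal to this span. So only the following linked weights matter:
\begin{gather*}
(\tau_j,n):\ n\equiv j\bmod 2,\ tn=R;\qquad(\triv,n):\ 2P\mid n;\qquad(\sgn,n):\ 2\mid n,\ tn=2R;\\
(\eps_1,n):\ n\equiv m\bmod2,\ tn=2mk_2;\qquad(\eps_2,n):\ n\equiv m\bmod 2,\ tn=2mk_1 .
\end{gather*}
If the equation $tn=z$ has an integer solution, its solutions form a coset of $P\ZZ$, which meets every class modulo $2m$. Hence $r<2P$ and $a_i<dP$ whenever these numbers are finite.

Call $\mu$ a \emph{relation} if $m_\mu>0$. By Proposition \ref{proc}, the procedure cannot stop while the sum of the $e$-coordinates of $\gamma$ is nonnegative. In each case we find relations of total dimension $2$ and show that there are no others. Since $L(\triv)$ is finite dimensional, it is then a complete intersection with the stated numerator. Pairing $e_0+f$ with the roots shows that the first relation has degree $\min(r,a_1,2P)$.

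\emph{Case $r<a_1$.} The first relation is $(\tau_r,r)$, after which $\gamma=f-e_{2r}$. Put $b=r$ in this case.

\emph{Case $a_1<r<\infty$.} We may take $(\eps_2,a_1)$ first in its degree. It is the first relation, and it leaves $\gamma=f+g$. Only weights of types $\triv$ and $\eps_1$ pair positively with this vector. The first available one of type $\eps_1$ has degree $2b-a_1$.

We claim that $2b-a_1<2P$. Otherwise $n=2(b-P)-a_1\geqslant0$. Then $b-P$ is a positive solution of $t(b-P)=R$, and $b-P<a_1<r$ by the minimality of $b$. So $m\mid b-P$. Hence $n\equiv m\bmod 2m$, $tn=2mk_2$ and $0<n<a_1$, which contradicts $a_1\leqslant a_2$. Thus the second relation is $(\eps_1,2b-a_1)$, after which $\gamma=f-e_{2b}$.

In both cases $-\gamma$ is now the root of the linked weight $(\sgn,2b)$, and $b\leqslant r<2P$. So the only further relation could be $(\triv,2P)$, with $P\leqslant b$. But then $b-P$ is zero or a positive solution less than $r$, so $m\mid b-P$. Thus $e_{2P}=e_{2b}$ and $(\gamma,e_{2P}+f)=0$.

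\emph{Case $r=\infty$.} Here $R\notin t\ZZ$, so no weights of types $\tau_j$ or $\sgn$ occur in our list. No weights of type $\eps_1$ occur either. Indeed, they would make $a_2$ finite, hence $a_1$ too, and then $R=t(a_1+a_2)/2$.

Let $a_1<\infty$. If $a_1\leqslant2P$, the relations are $(\eps_2,a_1)$ and then $(\triv,2P)$. If $a_1>2P$, the first relation $(\triv,2P)$ leaves $e_0-e_{2P}$. The next linked roots involving $e_0$ are those of $(\eps_2,a_1)$ and $(\triv,dP)$, and $a_1<dP$. Either way we reach $\gamma=g-e_{2P}$, which pairs positively with no linked root.

If $a_1=\infty$, only the weights $(\triv,n)$ occur. The relations have degrees $2P$ and $dP$. They leave $\gamma=-f-e_{2P}$, which admits no further relation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dtau}]
Now $(F,n)$ is linked if and only if $\zeta_F+tn=0$, and we start from $\gamma=e_l+e_{-l}$. Reflections are linear, so we follow the two summands separately and add the recorded numbers.

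The root of $(F,n)$ involves $e_a$ exactly when $F$ is a constituent of $\tau_{n-a}$. The involution $(F,n)\mapsto(\sgn\,F,2P-n)$ preserves linked weights. It exchanges the roots involving $e_a$ with those involving $e_{2P-a}$. We call this the \emph{mirror symmetry}.

\emph{Claim. Let $a=\pm l$. If $n_a$ exists, then in degrees $1,\dots,2P-1$ the vector $e_a$ records $X_a$ and is sent to $-e_{2P-a}$. Otherwise it records nothing and is unchanged, and $e_a=e_{2P-a}$.}

Nothing happens before degree $n_a$. Suppose $n_a=P$. Then all constituents of $\tau_{P-a}$ are linked in degree $P$. Each records $1$, and together they send $e_a$ to $-e_{2P-a}$.

Suppose $n=n_a<P$. The root of $(F,n)$ is $e_a+u$, with $u$ one of $\pm f_n,\pm g_n$, and it sends $e_a$ to $-u$. The roots involving $u$ are those of $F$ and $\sgn\,F$ in degrees of the same parity as $n$. As $P$ is odd, they are linked in the degrees $n+2P\ZZ$ and $-n+2P\ZZ$ respectively. So the next one is $(\sgn\,F,2P-n)$, with root $e_{2P-a}-u$. It records $1$ and sends $-u$ to $-e_{2P-a}$.

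In both cases, by the mirror symmetry, no later linked root of degree less than $2P$ involves $e_{2P-a}$. If $n_a$ does not exist, then $a\equiv P\bmod m$, so $e_a=e_{2P-a}$. No linked root of degree $1,\dots,P$ involves this vector, and by the mirror symmetry neither does one of degree $P,\dots,2P-1$. The claim is proved.

The only root of degree $2P$ involving $e_{2P\pm l}$ is the root $e_{2P+l}+e_{2P-l}$ of the linked weight $(\tau_l,2P)$. It records $-2$, $0$ or $2$ in the three rows of the table respectively. In the first row the procedure stops, and Proposition \ref{proc} gives the numerator.

In the other rows, this reflection turns the summand that started at $e_a$ into $e_{2P+a}$ if $n_a$ exists, and into $-e_{2P+a}$ if it does not. The set of linked weights is invariant under the shift of degrees by $2P$, which sends each $e_j$ to $e_{j+2P}$ and fixes $f_n,g_n$. So the claim applies again. In degrees $2P+1,\dots,4P-1$ we record $q^{2P}X_a$ if $n_a$ exists, and both summands arrive at $-e_{4P-a}$. The procedure therefore stops at $(\tau_l,4P)$, which gives the other two rows. In the last row $l\equiv P\equiv-l\bmod m$, so $m\mid2P$ and $m=2$.
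\end{proof}

\subsection{Dihedral groups with $p=2$.}

\begin{proof}[Proof of Theorem \ref{two}]
If $c=0$, then $y$ acts by $t\partial_y$ and $L(E)=\kk[\h]/(x_1^P,x_2^P)\ot E$. Let $c\ne0$. The element $\zeta=cs\sum_j\rho^j$ acts as $cs$ on $\rho$-invariant vectors, and as $0$ on the other eigenspaces of $\rho$. In particular $\zeta_\triv=c$ and $\zeta_{\tau_l}=0$.

\emph{The module $L(\triv)$.} For $x\in\h^*\subset M(\triv)$ we have $yx=(t-c)(y,x)$. This settles the case $c=t$. If $c\ne t$, the linked weights are the $(\triv,n)$ with $P\mid n$. The module $L(\triv)$ is a quotient of the complete intersection
$$C=\kk[\h]/\bigl((x_1x_2)^P,(x_1^d+x_2^d)^P\bigr),$$
whose socle has degree $dP+2P-2$. The lowest piece of the kernel $J$ of $C\to L(\triv)$ is singular, so its constituents are linked.

In the degrees $0<n<dP$ divisible by $P$, the only $\rho$-invariant vectors of $C$ are the multiples of $x_1x_2$ when $P=2$. These are not singular, since $y_1(x_1x_2)=tx_2$. So $J$ vanishes below degree $dP$, and has only trivial constituents in degree $dP$. Therefore the copy of $\tau_P$ in $C_{dP+P-2}$ survives in $L(\triv)$. By Proposition \ref{step}(iii), the top degree $\nu$ satisfies $\nu>dP+P-2$ and $P\mid\nu+2$. So the socle survives, and $J=0$.

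\emph{The modules $L(\tau_l)$.} The linked weights are the $(\tau_j,n)$ with $P\mid n$ and, if $c=t$, the $(\triv,n)$ with $n$ odd. Unless $c=t$ and $n$ is odd, $\Omega_n$ vanishes on $B_n^0$. By Proposition \ref{step}, the recursion of Theorem \ref{rec} then holds in degree $n$. Together with $\tau_1\tau_j=\tau_{j-1}+\tau_{j+1}$, it produces the first four rows when $c\ne t$.

Let $c=t$ and let $n$ be odd. The recursion still holds for the two-dimensional constituents. The space $B_n^0$ is the $\rho$-invariant part of $B_n$. It is free over $\kk[s]/(s^2-1)$ of rank $[L_{n-1}:\tau_1]$, and $\Omega_n$ acts on it as $t(1+s)$. If $l\ne1$, the even terms in the third and fourth rows do not contain $\tau_1$. So $B_n^0=0$ at each odd step, and these rows remain valid.

Let $c=t$ and $l=1$. If the rank is $1$ and $A_n^0=0$, then Proposition \ref{step}(ii) gives $L_n^0\simeq\triv$. This accounts for $n=1$, and for $n=5$ when $d=3$. The recursion then produces the last two rows, provided that $L_n^0=0$ for $n=3$, and for $n=7$ when $d=3$.

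In these cases the rank is $1$ and $A_n^0\ne0$, so $\dim L_n^0\leqslant1$. Write $L_j[a]$ for the $\omega^a$-eigenspace of $\rho$ in $L_j$, and let $v$ span $L_{n-1}[-1]$. Then $w=x_1v$ spans $L_n^0$, and $sw=w$. Since $y_2w=sy_1w$, it suffices to show that $y_1x_1v=0$, for then $w$ is singular and hence zero.

The operator $[y_1,x_1]=t-\zeta$ equals $t$ on $L_j[a]$ for $d\nmid a$, and is nilpotent on $L_j[0]$. The trace of $x_1y_1$ on $L_j[a]$ equals the trace of $y_1x_1$ on $L_{j-1}[a-1]$. By iteration, $y_1x_1$ acts on $v$ by the scalar
$$t\sum_{i\geqslant1,\ d\nmid i}\dim L_{n-i}[-i].$$
The sum is $1+1=2$ for $n=3$, and $1+1+2+1+1=6$ for $n=7$, $d=3$. Both vanish in $\kk$.
\end{proof}

\subsection{Reducible groups.}

\begin{proof}[Proof of Theorem \ref{red}]
By Remark \ref{twist} we may take $E=\triv$, since twisting does not change the $c(u_a)$. Put $\kappa_0=\sum c(u_a)a$ and $\kappa_1=\sum c(u_a)a^p$.

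A non-scalar element of $T$ acts on $A$ as multiplication by some number different from $1$, and preserves $c$. So if $T$ is not scalar, then $\sum_{a\in A}a=\kappa_0=\kappa_1=0$. Apart from the $u_a$, the reflections form $U$-conjugacy classes $U\sigma$, where $\sigma\in T$ has exactly one eigenvalue equal to $1$. Consequently, on any $W$-module on which $u_a$ acts as $1+aY_0+a^pY_1$, with $Y_0,Y_1$ independent of $a$, we have
\begin{equation}\label{sum}
\sum_{s\in S}c(s)(s-1)=\kappa_0Y_0+\kappa_1Y_1 .
\end{equation}
In particular all $\zeta_F$ are equal, and the linked weights are those of degree divisible by $P$.

\emph{Case $\kappa\ne0$.} Then $T$ is scalar. By \eqref{dunkl}, $y_2$ acts on $\kk[\h]$ as $t\partial_{y_2}$, and $y_1$ acts as $t\partial_{y_1}+x_1^{-1}\sum c(u_a)(u_a-1)$. Both commute with $x_1^P$. Modulo $x_1^P$ we have
$$y_1(x_2^{Pj})=j\kappa\,x_1^{P-1}x_2^{P(j-1)},\qquad y_1(x_1^ix_2^{Pj})=ti\,x_1^{i-1}x_2^{Pj}\quad(0<i<P).$$
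Hence $\kk[\h]/(x_1^P,x_2^{pP})$ is an $H$-module. A homogeneous vector of it killed by $y_2$ is a multiple of some $x_1^ix_2^{Pj}$ with $i<P$ and $j<p$. Such a monomial is killed by $y_1$ only if $i=j=0$. So this module is $L(\triv)$.

\emph{Case $\kappa=0$, $t=0$.} By \eqref{sum} applied to $\h^*$, all linear forms are singular. So $L(\triv)$ is one-dimensional.

\emph{Case $\kappa=0$, $t\ne0$.} The reflections $s$ with $(y_2,\ell_s)\ne0$ are the $U$-conjugates of the $\sigma\in T$ with $\chi_1(\sigma)=1\ne\chi_2(\sigma)$. They fix $x_1$, and for each such $\sigma$ their $\ell_s$ are the forms $x_2-ax_1$, $a\in A$. By \eqref{dunkl}, $y_2$ commutes with $x_1$, $y_2(x_2)=t$, and
$$y_2(x_2^p)=-\sum_\sigma c(\sigma)(1-\chi_2(\sigma))^p\sum_{a\in A}(x_2-ax_1)^{p-1}=t\eta\,x_1^{p-1}$$
for some $\eta\in\kk$. Here we used that $\sum_{a\in A}a^i=0$ for $0\leqslant i<p-1$. If $T$ is scalar then $\eta=0$, so $\eta\kappa_0=0$ in all cases.

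Put $g=x_2^p-\eta x_1^{p-1}x_2$. Then $y_2$ kills $x_1^p$ and $g$. Apply \eqref{sum} to the span $Z$ of $x_1^p$, $x_2^p$ and $x_1^{p-1}x_2$. We get $\Omega_px_1^p=0$ and $\Omega_pg=(\kappa_1-\eta\kappa_0)x_1^p=0$. By \eqref{euler}, $x_1y_1$ kills both polynomials, so they are singular. As $x_1^{p-1}x_2$ is not singular, they span the space of singular vectors in $Z$. This space is $W$-stable, with constituents $\chi_1^p$ and $\chi_2^p$.

Thus $L(\triv)$ is a quotient of the complete intersection $\kk[\h]/(x_1^p,g)$, whose socle has degree $2p-2$. There are no linked weights in degrees $1,\dots,p-1$, so $L_{p-1}\ne0$. By Proposition \ref{step}(iii) the top degree is congruent to $-2$ modulo $p$, hence is at least $2p-2$. So the socle survives, and $L(\triv)=\kk[\h]/(x_1^p,g)$.
\end{proof}

\end{document}
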